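# Short proofs of divergence and spherical stabilization for homology nilpotency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parent proved that the homology nilpotency of a minimal Sullivan algebra can exceed its homotopical nil-length. He also proved that it becomes equal to rational Lusternik–Schnirelmann category after wedging with suitable spheres. We give short proofs of both theorems using only textbook Sullivan theory. The main tool is a surjectivity lemma, proved by multiplying two cocycles in an acyclic algebra. It replaces homotopy transfer and Harrison–André–Quillen theory. We also show that finitely many spheres suffice when the rational cohomology is finite dimensional.

## 1. Introduction

A *cdga* is a non-negatively graded commutative cochain algebra over $\mathbb Q$. It is *connected* if $A^0=\mathbb Q$. An augmented cdga $A$, with augmentation ideal $A^+$, is *$n$-short* if $(A^+)^{n+1}=0$.

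Let $X$ be a simply connected rational space of finite type, with minimal Sullivan model $M$.

- The *homotopical nil-length* $\operatorname{nil}_h(M)$ is the least $n$ such that $M$ is quasi-isomorphic to an $n$-short cdga. Cornea [2, 3] identified it with the rational cone length of $X$.
- The *homology nilpotency* $\operatorname{Hnil}(M)=\operatorname{Hnil}_0(X)$, introduced by Carrasquel-Vera [1], is the least $n$ such that $(M^+)^{n+1}$ lies in an acyclic differential ideal of $M$.
- $\operatorname{Hnil}_{\mathrm{sph},0}(X)$ is the infimum of $\operatorname{Hnil}_0(X\vee S)$, where $S$ ranges over wedges of simply connected rational spheres with finitely many summands in each dimension.

Taking kernels and quotients shows that $\operatorname{Hnil}(M)\le n$ if and only if there is a *surjective* quasi-isomorphism from $M$ to an $n$-short cdga.

By the theorem of Félix and Halperin [4], $\operatorname{cat}_0(X)\le n$ if and only if the map $p_n:R_n\to X$ of rational spaces modelled by the projection $M\to M/(M^+)^{n+1}$ has a homotopy section. Every morphism from $M$ to an $n$-short cdga factors through this projection. Hence

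$$\operatorname{cat}_0(X)\le \operatorname{nil}_h(M)\le \operatorname{Hnil}(M).\tag{1}$$

Category does not increase on passing to a retract, so for every wedge of spheres $S$ as above,

$$\operatorname{cat}_0(X)\le \operatorname{Hnil}_0(X\vee S).\tag{2}$$

The best known results comparing these invariants are the two principal theorems of Parent's memoir [8, Theorems 1.1 and 1.2]. We include his one-sphere refinement in the first.

**Theorem A (divergence).** *There is a simply connected minimal Sullivan algebra $M$ of finite type with*
$$\operatorname{nil}_h(M)=3<\operatorname{Hnil}(M)=4.$$
*Its realization $X$ satisfies $\operatorname{Hnil}_0(X\vee S^{17}_{\mathbb Q})=\operatorname{cat}_0(X)=3$.*

**Theorem B (spherical stabilization).** *For every simply connected rational space $X$ of finite type,*
$$\operatorname{Hnil}_{\mathrm{sph},0}(X)=\operatorname{cat}_0(X).$$
*More precisely, suppose that $1\le n=\operatorname{cat}_0(X)<\infty$. Let $\sigma$ be any homotopy section of $p_n$, let $j:G\to X$ be the homotopy fibre of $\sigma$, and let $W$ be the mapping cone of $j$. Then*
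$$W\simeq X\vee\Sigma G,\qquad \operatorname{Hnil}_0(W)=n,$$
*and $\Sigma G$ is a wedge of simply connected rational spheres with finitely many summands in each dimension.*

The sections used in [8] come from strict retractions of "normalized LS roots", and are particular choices of $\sigma$.

### What is new

To my knowledge, the proofs in [8] are the only previous ones.

The difficulty in Theorem B is to show that the minimal model of $W$ maps *onto* a certain short model. The proof in [8, Chapters 13–15 and Appendix A] uses a disk normal form, homotopy transfer of $C_\infty$-structures, the operadic bar–cobar resolution, an André–Quillen comparison theorem and marked Harrison cycles. It treats three families of indecomposables separately. The one-sphere statement needs a further twelve-step lifting calculation.

This paper makes three contributions.

1. **One lemma replaces all of those arguments** (Section 2). It needs no normal form, case distinction or sign calculation.
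2. **The upper bound in Theorem A becomes a degree count** (Section 4). We truncate Parent's algebra above degree 24, which removes the inductive ideal construction of [8, Appendix B]. Section 5 covers his untruncated algebra too, with an ideal constructed in one step.
3. **Finitely many spheres suffice if $\dim H^*(X;\mathbb Q)<\infty$** (Corollary C). In [8] the wedge is in general only finite in each dimension.

The underlying example and its lower-bound argument are Parent's. So is the idea of applying the fibre–cofibre construction [7] to $\sigma$ to obtain a short model of $W$. We reprove everything we use from [8]. Its results on retractive towers and cell attachments are not needed and are not treated here.

### Standard facts

We use the Sullivan correspondence between spaces and models, together with the following facts from [6].

**(S1) Minimal models** [6, §12]. Let $P$ be a simply connected minimal Sullivan algebra generated in degrees $\le k$. Suppose that $P\to B$ is an isomorphism on $H^{\le k}$ and injective on $H^{k+1}$. Then it extends to a minimal model of $B$ by adjoining generators of degree $>k$. A connected cdga of finite type with $H^1=0$ has a simply connected minimal model of finite type.

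**(S2) Base change** [6, §14]. If $N\to N\otimes\Lambda U$ is a relative Sullivan algebra and $N\to A$ is a quasi-isomorphism, then $N\otimes\Lambda U\to A\otimes_N(N\otimes\Lambda U)=A\otimes\Lambda U$ is a quasi-isomorphism.

**(S3) Fibres and cofibres** [6, §§13, 15; 5, §2]. Consider maps between simply connected spaces of finite rational type. If $N\to N\otimes\Lambda U$ is the minimal relative model of a map with simply connected homotopy fibre, then the quotient $\Lambda U$ is the minimal model of that fibre, and $N\otimes\Lambda U\to\Lambda U$ models the fibre inclusion. If a map is modelled by a surjection of connected cdgas with kernel $I$, then $\mathbb Q\oplus I$ models its mapping cone.

**(S4) Loops and suspensions** [6, §§12, 24]. The minimal model of a simply connected loop space of finite rational type has zero differential. The suspension of a simply connected space is rationally a wedge of simply connected spheres.

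**(S5) The path fibration** [6, §16(b)]. A simply connected minimal Sullivan algebra $P=\Lambda V$ of finite type has an *acyclic closure*. This is a connected relative Sullivan algebra $K_P=P\otimes\Lambda\overline V$ such that
$$H(K_P)=\mathbb Q,\qquad dK_P\subset P^+K_P,$$
and such that for each $v\in V$ there is $\bar v\in\overline V$ with $d\bar v\equiv v \pmod{(K_P^+)^2}$.

## 2. The surjectivity lemma

**Lemma.** *Let $g:P\to E$ be a morphism from a simply connected minimal Sullivan algebra to a connected cdga, both of finite type. Let $I=g(P^+)E$, and suppose that $dE\subset I$. Then every minimal Sullivan model*
$$f:N\xrightarrow{\ \simeq\ }C:=\mathbb Q\oplus I$$
*is surjective.*

**Proof.** Write $P=\Lambda V$ and $N=\Lambda Z$. Since $I$ lies in degrees $\ge2$, the algebra $N$ is simply connected and of finite type. Put
$$T=f(N^+)+I^2\subset I.$$
It suffices to prove $T=I$, since surjectivity then follows by induction on degree. So we must show that $e\,g(v)\in T$ for all homogeneous $e\in E$ and $v\in V$.

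*An acyclic algebra.* Base change the acyclic closure of $N$ along $f$ to obtain cdgas
$$L=C\otimes_NK_N=C\otimes\Lambda\overline Z\quad\subset\quad L'=E\otimes_NK_N=E\otimes\Lambda\overline Z.$$
By (S2), $H(L)=\mathbb Q$. Note that $I\otimes\Lambda\overline Z$ is an ideal of $L'$ contained in $L$.

Let $\varepsilon:L'\to E$ be the map of graded algebras that fixes $E$ and kills $\overline Z$. It need not commute with $d$. We have $\varepsilon(L^+)\subset I$, and we claim that

$$\varepsilon(dL)\subset T.\tag{3}$$

Indeed, $dP\subset(P^+)^2$ and $dE\subset I$ give $dC\subset I^2$ by the Leibniz rule. For $c\in C$ and $k\in\Lambda\overline Z$ we have $dk\in f(N^+)\otimes\Lambda\overline Z$ by (S5). Therefore
$$\varepsilon\,d(ck)=(dc)\,\varepsilon(k)\pm c\,\varepsilon(dk)\in I^2+C\,f(N^+)\subset T.$$

*Two cocycles.* Since $H^+(L)=0$, the morphism $g:P\to C\subset L$ extends, one generator at a time, to a cdga morphism $\psi:K_P\to L$. Put $z=\psi(d\bar v)$. By (S5),
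$$dz=0,\qquad z\in I\otimes\Lambda\overline Z,\qquad \varepsilon(z)\equiv g(v)\pmod{I^2}.$$

Next, $de$ is a cocycle in $I\subset L$. Hence $de=db$ for some $b\in L^+$, where we take $b=0$ if $e$ is a scalar. Thus $e-b$ is a cocycle of $L'$.

*Their product.* The cocycle $(e-b)z$ lies in the ideal $I\otimes\Lambda\overline Z\subset L^+$, so it is a boundary in $L$. By (3), $T$ contains
$$\varepsilon\big((e-b)z\big)=\big(e-\varepsilon(b)\big)\,\varepsilon(z)\equiv e\,g(v)\pmod{I^2}.$$
The congruence holds because $\varepsilon(b),\varepsilon(z)\in I$ and $I^2$ is an ideal of $E$. Since $I^2\subset T$, we conclude that $e\,g(v)\in T$. ∎

## 3. Proof of Theorem B

If $\operatorname{cat}_0(X)=\infty$, the equality follows from (2). If $\operatorname{cat}_0(X)=0$, then $X$ is contractible and the empty wedge works. So let $1\le n=\operatorname{cat}_0(X)<\infty$, and put $A=M/(M^+)^{n+1}$.

**The space $W$.** Since $p_n\sigma\simeq\mathrm{id}$, the middle term of the fibre sequence
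$$G\longrightarrow\operatorname{hofib}(p_n\sigma)\longrightarrow\operatorname{hofib}(p_n)$$
is contractible. Hence $G\simeq\Omega\operatorname{hofib}(p_n)$.

The map $\pi_*(\sigma)$ is injective, so $\pi_k(G)\cong\operatorname{coker}\pi_{k+1}(\sigma)$. The projection $M\to A$ is bijective in degrees $\le3$, so $p_n$, and hence $\sigma$, is an isomorphism on $\pi_2$. Thus $G$ is a simply connected rational loop space of finite type. By (S4), $\Sigma G$ is a wedge of simply connected rational spheres, with finitely many in each dimension.

Finally, $j\simeq p_n\sigma j$ is null-homotopic, so $W\simeq X\vee\Sigma G$.

**A short model of $W$.** Let $M'\to A$ be a minimal model, and let $M'\to M'\otimes\Lambda U$ be the minimal relative model of $\sigma$. By (S3) and (S4), its fibre is $(\Lambda U,0)$, with $U$ of finite type. Put
$$E=A\otimes_{M'}(M'\otimes\Lambda U)=A\otimes\Lambda U.$$
By (S2) and (S3), the surjection $E\to(\Lambda U,0)$ models $j$. Its kernel is $I=A^+\otimes\Lambda U$. Hence $C=\mathbb Q\oplus I$ models $W$, and $C$ is $n$-short because $A$ is.

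**Surjectivity.** The ideal $I$ is generated by the image of $M^+$ under $M\to A\to E$. Also $dE\subset I$, because $E/I$ has zero differential. By the Lemma, the minimal model of $W$ maps onto $C$. Thus $\operatorname{Hnil}_0(W)\le n$.

Together with (2), this gives $\operatorname{Hnil}_0(W)=n$ and $\operatorname{Hnil}_{\mathrm{sph},0}(X)=n$. ∎

## 4. Proof of Theorem A

Subscripts on generators denote degrees. Following [8], consider the minimal Sullivan algebra
$$P=\Lambda(y_3,s_3,x_5,a_7,t_{12}),\qquad dy=ds=dx=0,\quad da=xy,\quad dt=ays.$$
Adjoin a generator $r_{16}$ and extend $d$ as a derivation by $dr=xt$. Then $d^2r=-xays$ has word length four. So $d$ induces a differential on
$$B=\Lambda(y,s,x,a,t,r)\big/(\text{words of length}\ge4\text{ or of degree}\ge25).$$
This cdga is finite dimensional and 3-short, and there is an evident morphism $P\to B$.

The monomials in the odd generators $y,s,x,a$ have degrees
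$$0,\ 3,\ 5,\ 6,\ 7,\ 8,\ 10,\ 11,\ 12,\ 13,\ 15,\ 18.$$
In degrees $5,6,7,11,18$ the only ones are $x,\ ys,\ a,\ xys,\ xays$, respectively. All the bases below can be read from this list.

**Step 1: the minimal model in low degrees.** The map $P\to B$ is bijective in degrees $\le15$. The next three degrees have the following bases.

| degree | $P$ | $B$ |
|---|---|---|
| 16 | none | $r$ |
| 17 | $xt$ | $xt$ |
| 18 | $yst,\ xays$ | $yst$ |

We have $d(xt)=-xays$ in $P$ and $dr=xt$ in $B$. In both algebras, therefore, $H^{16}=H^{17}=0$ and $H^{18}$ has basis $[yst]$. Since $P^{16}=0$, both differentials vanish in degree 15. So $P\to B$ is an isomorphism on $H^{\le18}$.

By (S1), it extends to a simply connected minimal model $\varphi:M\to B$ of finite type, whose new generators have degree $\ge19$. In particular,
$$M^{16}=0,\qquad M^{17}=\mathbb Q\,xt.$$
Let $X$ be the realization of $M$.

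**Step 2: $\operatorname{cat}_0(X)=\operatorname{nil}_h(M)=3$.** The element $axt\in M^{24}$ is a cocycle, because $x^2=a^2=0$. We have $B^{23}=\mathbb Q\,ar$ and
$$d(ar)=xyr-axt,$$
where $xyr$ and $axt$ are linearly independent in $B$. So $axt$ is not a boundary in $B$, and hence not in $M$.

The projection $M\to M/(M^+)^3$ kills this nonzero class, so $p_2$ has no homotopy section. Since $B$ is 3-short, (1) gives $3\le\operatorname{cat}_0(X)\le\operatorname{nil}_h(M)\le3$.

**Step 3: $\operatorname{Hnil}(M)>3$.** Suppose that an acyclic differential ideal $J$ contains $(M^+)^4$. The nonzero cocycle $xays\in J$ has a primitive in $J^{17}\subset\mathbb Q\,xt$, so $xt\in J$. Then the cocycle $axt$ lies in $J$ and is a boundary. This contradicts Step 2.

**Step 4: $\operatorname{Hnil}(M)\le4$.** The generators $y,s,x,a$ square to zero, and all other generators of $M$ have degree $\ge12$. Since $3+3+5+7+12=30$,

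$$(M^+)^5\subset M^{\ge30}.\tag{4}$$

Let $Y$ be a complement to the cocycles in $M^{29}$. Then $Y\oplus M^{\ge30}$ is a differential ideal containing $(M^+)^5$. It is acyclic because $H^{\ge30}(M)=H^{\ge30}(B)=0$.

**Step 5: one sphere.** Let $I\subset B$ be the ideal generated by the image of $P^+$. Then
$$B/I=\mathbb Q\oplus\mathbb Q\,r=H^*(S^{16};\mathbb Q),$$
with zero differential. The surjection $B\to B/I$ models a map $S^{16}_{\mathbb Q}\to X$. This map is null-homotopic, because $M^{16}=0$ gives $\pi_{16}(X)=0$.

By (S3), the 3-short cdga $\mathbb Q\oplus I$ models $X\vee S^{17}_{\mathbb Q}$. By the Lemma, its minimal model maps onto it. So $\operatorname{Hnil}_0(X\vee S^{17}_{\mathbb Q})\le3$, and (2) gives equality. ∎

## 5. Two complements

The proofs of Theorems A and B are complete and do not depend on this section.

### Parent's original example

The algebra used in [8] is
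$$\widetilde B=\Lambda(y,s,x,a,t,r)/(\text{words of length}\ge4),$$
without the degree truncation. Its minimal model $\varphi:M\to\widetilde B$ also satisfies Theorem A. Steps 1–3 and (4) hold verbatim, and the last two steps change as follows.

*Step 4.* The differential ideal $J_0=(\ker\varphi)^{\ge30}$ contains $(M^+)^5$. Choose homogeneous cocycles $z_i$ representing a basis of $H(J_0)$. Since $\varphi(z_i)=0$ and $\varphi$ is a quasi-isomorphism, $z_i=de_i$ for some $e_i\in M^{\ge29}$. The subcomplex
$$J=J_0\oplus\operatorname{span}\{e_i\}$$
is acyclic by construction. It remains to show that it is an ideal.

The only word of length $\le2$ in $\widetilde B^{\ge29}$ is $r^2$, and $d(r^2)=2xtr\ne0$. All words of length three are cocycles. So every cocycle of degree $\ge29$, and in particular $\varphi(e_i)$, lies in $(\widetilde B^+)^3$. Hence $\varphi(M^+e_i)=0$ and $M^+e_i\subset J_0$, as required.

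*Step 5.* Replace $P$ by the minimal Sullivan algebra
$$P\otimes\Lambda(u_{24},v_{28},w_{32}),\qquad du=0,\quad dv=xu,\quad dw=2xv.$$
Map it to $\widetilde B$ by $u\mapsto t^2$, $v\mapsto tr$ and $w\mapsto r^2$. This is a cdga morphism because $d(t^2)=0$, $d(tr)=xt^2$ and $d(r^2)=2xtr$ in $\widetilde B$. The resulting ideal $I$ again has quotient $\mathbb Q\oplus\mathbb Q\,r$, and the rest of Step 5 is unchanged.

### Finite wedges

**Corollary C.** *If $X$ is a simply connected rational space with $\dim H^*(X;\mathbb Q)<\infty$, then $\operatorname{Hnil}_0(X\vee S)=\operatorname{cat}_0(X)$ for some finite wedge $S$ of simply connected rational spheres.*

**Proof.** The category $n$ of $X$ is finite, and we may assume $n\ge1$. Section 3 gives a surjective minimal model $N\to C$, where $C$ is an $n$-short model of $W=X\vee\Sigma G$. Choose $m\ge2$ with $H^{>m}(X;\mathbb Q)=0$. Let $S$ be the finite subwedge of $\Sigma G$ formed by the spheres of dimension $\le m$.

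Put $C'=C/(Y\oplus C^{>m})$, where $Y$ is a complement to the cocycles in $C^m$. Then $C\to C'$ is an isomorphism on $H^{\le m}$, and $H^{>m}(C')=0$. Realize $C\to C'$ by a map $W'\to W$. Its composite with the collapse $W\to X\vee S$ is a cohomology isomorphism, so $C'$ is an $n$-short model of $X\vee S$.

Apply the Lemma to the surjection $N\to C'$, for which $I=(C')^+$. It shows that the minimal model of $C'$ is surjective. Hence $\operatorname{Hnil}_0(X\vee S)\le n$, and (2) gives equality. ∎
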